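\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\HAM}{\mathtt{HAM}}

\title[Hamiltonian Cycles in the Semi-Random Graph Process]{A Short Proof that $2n$ Rounds Suffice for a Hamiltonian Cycle in the Semi-Random Graph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the semi-random graph process, a player builds a graph on $n$ vertices one edge per round. One end of each edge is uniformly random, and the player picks the other. Gao, MacRury and Pra\l{}at showed that a Hamiltonian cycle can be built in $2.01678n$ rounds. Their proof, like those of the later improvements, relies on solving a nonlinear system of differential equations by computer.

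We give a short, self-contained proof that $(\pi/4+7/6+o(1))n<1.953n$ rounds suffice. Our strategy prepares path augmentations at a rate fixed in advance. The parts of the graph that remain to be absorbed then evolve independently, and the analysis reduces to maximizing a quadratic. We also replace the proof of their lower bound by a first moment calculation, which raises the constant from $1.26575$ to $1.27$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Definitions}

The \textbf{semi-random graph process}, proposed by Michaeli and first studied in~\cite{BHKPSS}, begins with the empty graph $G_0$ on $[n]$. In \textbf{round} $t\ge1$, a vertex $u_t\in[n]$ is drawn uniformly at random, independently of the past. The player sees it, picks a vertex $v_t$, and obtains the multigraph $G_t=G_{t-1}+u_tv_t$. As in~\cite{GMP}, we call $u_t$ a \textbf{square} and $v_t$ a \textbf{circle}. To \textbf{pass} is to add an arbitrary edge and ignore it from then on.

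A \textbf{strategy} is a rule for picking $v_t$ from the history and $u_t$. It may use auxiliary randomness; by averaging, this does not increase the best probability of success. For $0<q<1$, let $\tau_{\HAM}(q,n)$ be the least $t$ for which some strategy makes $G_t$ Hamiltonian with probability at least $q$. The quantity of interest is
\[
\tau_{\HAM}:=\lim_{q\to1^-}\limsup_{n\to\infty}\frac{\tau_{\HAM}(q,n)}{n}.
\]
An event holds \textbf{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. We write $|Q|$ for the number of vertices of a path $Q$.

\subsection{Main Results}

The main theorem of Gao, MacRury and Pra\l{}at~\cite[Theorem~1.1]{GMP} states that $\tau_{\HAM}\le\alpha$, where $\alpha\approx2.01678$ is obtained from a system of differential equations. We prove the following stronger bound.

\begin{theorem}\label{thm:upper}
$\tau_{\HAM}\le\frac{\pi}{4}+\frac76<1.953$.
\end{theorem}

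The proof needs neither a computer nor the differential equation method. It uses only basic properties of Poisson processes and martingales, and the inequalities of Markov and Chebyshev.

The second result of~\cite{GMP} is that $\tau_{\HAM}\ge\beta$, for an explicit $\beta\approx1.26575$. This also has a short proof, which gives slightly more.

\begin{theorem}\label{thm:lower}
$\tau_{\HAM}\ge1.27$.
\end{theorem}

\subsection{Previous Results}

The bounds $1.21973\le\tau_{\HAM}\le3$ appear in~\cite{BHKPSS}. The first comes from the minimum degree, and the second from the Hamiltonicity of the random $3$-out graph~\cite{BF}. The upper bound was lowered to $2.61135$ in~\cite{GKMP}, subject to a numerically supported hypothesis, and then to $2.01678$ in~\cite{GMP}. That proof runs through $100$ phases, each with its own system of differential equations.

Frieze and Sorkin~\cite{FS} reached $1.85$ by pairing up vertices before absorbing them. Theirs is the shortest earlier proof that we know of. It solves a system of six differential equations numerically, and quotes the clean-up lemma of~\cite{GMP}. The two approaches were combined in~\cite{FGMPS} to give $1.81696$, which remains the record. Theorem~\ref{thm:upper} does not match the constants of~\cite{FS,FGMPS}; its contribution is the proof. We know of no earlier improvement on the lower bound of~\cite{GMP}.

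Several of our ingredients are borrowed. Path augmentations, the spacing rule behind~\eqref{eq:free}, the even spreading of stubs during the clean-up, and the final closing of the cycle all come from~\cite{GMP}. So does the obstruction behind Theorem~\ref{thm:lower}, an edge whose circle later receives two squares. The word ``stub'' and the idea of absorbing more than one vertex at a time come from~\cite{FS}. Our first stage is a variant of the minimum degree strategy of~\cite{BHKPSS}, and Parczyk and Schinzel~\cite{PS} open their strategy for triangle factors with similar moves. Running the process in continuous time is a standard device; see, for instance,~\cite{ACEKSS}. The main new idea is the fixed schedule of Section~\ref{sec:scheduled}.

\section{Proof of Theorem~\ref{thm:upper}}

\subsection{Algorithmic Preliminaries}\label{sec:prelim}

From the end of the first stage on, we maintain a partition of $[n]$ into a \textbf{main path} $P$ and some other paths, called \textbf{pieces}. Every piece $Q$ has two distinct ends, which we name $a_Q$ and $b_Q$. Some interior vertices of $P$ are marked as \textbf{stubs}. Each stub belongs to one piece $Q$ and is joined to $a_Q$ by an edge. Any two stubs are at distance at least $3$ along $P$.

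The \textbf{triggers} of $Q$ are $a_Q$, $b_Q$, and the neighbours on $P$ of the stubs of $Q$. Thus a piece with $j$ stubs has exactly $2+2j$ triggers, and different pieces have no trigger in common. An interior vertex of $P$ is \textbf{free} if no stub lies within distance $2$ of it along $P$. Free vertices are not triggers. If $j_Q$ denotes the number of stubs of $Q$, then the number $F$ of free vertices satisfies
\begin{equation}\label{eq:free}
F\ge n-2-\sum_{Q}\bigl(|Q|+5j_Q\bigr),
\end{equation}
where the sum is over the current pieces. We use two moves.

\begin{enumerate}
\item \textbf{Creating a stub.} If the square lands on a free vertex, we may pick any piece $Q$, join the square to $a_Q$, and mark it as a stub of $Q$.
\item \textbf{Absorbing a piece.} Suppose that the square lands on a trigger $y$ of $Q$. If $y$ is an end of $Q$, we join it to an end of $P$. Otherwise $y$ is next to a stub $x$ of $Q$; we join $y$ to $b_Q$ and replace the edge $xy$ of $P$ by the path $x\,a_Q\cdots b_Q\,y$. In both cases $Q$ becomes part of $P$, and its stubs are unmarked.
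\end{enumerate}

An absorption does not decrease distances along $P$, and interior vertices stay interior. So both moves preserve the properties above, and a piece keeps all of its stubs until it is absorbed.

\subsection{Proof Overview}

The strategy has three stages. The first takes about $\pi n/4$ rounds and covers the vertices by at most $n/3$ short pieces and a main path. The second takes at most $7n/6$ rounds and absorbs almost all of the pieces. The third absorbs the rest and closes the cycle, at negligible cost.

The saving in the analysis comes from the second stage. The strategies of~\cite{GMP,FS,FGMPS} create stubs as fast as their spacing rule allows. The rate at which one piece receives stubs then depends on the state of all the others, which leads to nonlinear equations. We instead promise each piece new stubs at a prescribed rate, and pass on any surplus squares. While the promise is kept, the pieces are independent and their law is explicit. It only remains to check that there are enough free vertices to keep it.

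\subsection{A Greedy Algorithm}

\begin{lemma}\label{lem:greedy}
There is a strategy which a.a.s., within $(\pi/4+o(1))n$ rounds, partitions $[n]$ into a main path and at most $n/3$ pieces, each with $O(\log n)$ vertices.
\end{lemma}

\begin{proof}
Start with $n$ one-vertex paths, which we call singletons. If the square lands on a singleton or on an end of a longer path, join it to a singleton other than itself. Otherwise pass. Let $A_t$ and $B_t$ count the singletons and the longer paths after $t$ rounds. Stop at the first time $T$ at which $A_T\le1$ or $T=n$.

Put $Z_t=A_t+(1+\ii)B_t$, where $\ii^2=-1$. A square on a singleton changes $Z_t$ by $\ii-1$, and a square on an end of a longer path changes it by $-1$. Hence, for $t<T$,
\[
\E[Z_{t+1}-Z_t\mid G_0,\dots,G_t]=\frac{(\ii-1)A_t-2B_t}{n}=\frac{\ii-1}{n}\,Z_t .
\]
So $M_t=(1+(\ii-1)/n)^{-t}Z_t$, stopped at $T$, is a martingale with $M_0=n$. Its increments are $O(1)$, and therefore $\E|M_T-n|^2=O(n)$. Write $s=T/n\le1$. By Chebyshev's inequality, a.a.s.\ $Z_T=ne^{(\ii-1)s}+o(n)$, that is,
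\[
A_T=ne^{-s}(\cos s-\sin s)+o(n),\qquad B_T=ne^{-s}\sin s+o(n).
\]
Since $A_T\ge0$ and $\cos1<\sin1$, we have $T<n$. Thus $A_T\le1$, which forces $s=\pi/4+o(1)$. It follows that $B_T/n=e^{-\pi/4}/\sqrt2+o(1)<1/3$. Take the main path to be the remaining singleton if there is one, and any of the paths otherwise.

Finally, once a longer path has been formed, it gains a vertex with probability at most $2/n$ in each round. The probability that some path gains $\ell=\lceil\log n\rceil$ vertices is thus at most $n\binom n\ell(2/n)^\ell\le n2^\ell/\ell!=o(1)$.
\end{proof}

\subsection{A Scheduled Algorithm}\label{sec:scheduled}

\begin{lemma}\label{lem:scheduled}
Fix $0<\eps<1$. Suppose that there are no stubs and at most $n/3$ pieces, each with $O(\log n)$ vertices. Then there is a strategy which a.a.s., within $7n/6$ rounds, leaves at most $\eps^2n$ vertices outside the main path.
\end{lemma}

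\begin{proof}
Let the rounds take place at the points of a Poisson process of rate $n$, generated by the player, on the time interval $[-1/6,1-\eps]$. A.a.s.\ there are at most $7n/6$ rounds, and the vertices receive squares according to independent Poisson processes of rate $1$. For $0\le s<1$, define
\[
\mu(s)=\frac{s}{1-s},\qquad \rho(s)=\mu'(s)+2\mu(s)=\frac{1+2s(1-s)}{(1-s)^2},
\]
and put $\rho(s)=0$ for $s<0$. Note that $\rho$ is non-decreasing.

\medskip\noindent\textbf{The strategy.}
Suppose that at time $s$ there are $K$ pieces and $F$ free vertices. If $K\rho(s)>F$ at any time, we \textbf{abort}. Until then we play as follows.
\begin{enumerate}
\item If the square lands on a trigger, absorb the corresponding piece.
\item If it lands on a free vertex, then with probability $K\rho(s)/F$ make it a stub of a uniformly random piece.
\item In all other cases, pass.
\end{enumerate}

Whatever the history, each piece gains a stub at rate $\rho(s)$, and a piece with $j$ stubs is absorbed at rate $2+2j$. Neither event changes the number of stubs of any other piece. These are exactly the transition rates of the following model, in which \emph{the pieces are independent}.

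Each piece $Q$ receives stubs according to a Poisson process of intensity $\rho$. Let $J_Q(s)$ count those received by time $s$. The piece starts one timer at time $-1/6$, and one more whenever it receives a stub. Each timer rings after an independent exponential time of rate $2$. The piece is \textbf{alive} until the first ring, although we let $J_Q$ run on afterwards.

We couple the game with this model so that, until we abort, the current pieces are the alive ones and $j_Q=J_Q(s)$. We cannot abort at a negative time. By~\eqref{eq:free}, we do not abort at all if
\[
D(s):=\sum_{Q\text{ alive at time }s}\bigl(|Q|+5J_Q(s)+\rho(s)\bigr)\le n-2\qquad\text{for all }s\in[0,1-\eps].
\]
The rest of the proof takes place in the model.

\medskip\noindent\textbf{The expectation.}
Fix $Q$ and $s\in[0,1)$. Divide the stubs received by time $s$ into those whose timers have not yet rung and those whose timers have. Their numbers are independent Poisson variables. As $\rho=\mu'+2\mu$ and $\mu(0)=0$, the respective means are
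\[
\int_0^s\rho(r)e^{-2(s-r)}\,dr=\mu(s)\qquad\text{and}\qquad\int_0^s\rho(r)\,dr-\mu(s)=\int_0^s2\mu(r)\,dr=-2s-2\log(1-s).
\]
The piece is alive precisely when the second number is zero and its initial timer, which is silent with probability $e^{-2(s+1/6)}$, has not rung. Therefore
\begin{equation}\label{eq:alive}
\Prob(Q\text{ is alive at time }s)=e^{-1/3}(1-s)^2,\qquad \E[J_Q(s)\mid Q\text{ is alive at time }s]=\mu(s).
\end{equation}
There are at most $n/3$ pieces, with at most $n$ vertices in total. Using $e^{1/3}>1+\frac13+\frac1{18}=\frac{25}{18}$, we get
\begin{equation}\label{eq:quadratic}
\frac{\E D(s)}{n}\le e^{-1/3}(1-s)^2\Bigl(1+\frac{5\mu(s)+\rho(s)}{3}\Bigr)=e^{-1/3}\,\frac{4+s-4s^2}{3}\le\frac{18}{25}\cdot\frac{65}{48}=0.975 .
\end{equation}

\medskip\noindent\textbf{Concentration.}
Cut $[0,1-\eps]$ into a bounded number of intervals $[r,r']$, each so short that $5\int_r^{r'}\rho+\rho(r')-\rho(r)\le0.005$. For every $s\in[r,r']$,
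\[
D(s)\le D^*:=\sum_{Q\text{ alive at time }r}\bigl(|Q|+5J_Q(r')+\rho(r')\bigr),
\]
and $\E D^*\le\E D(r)+0.005n\le0.98n$ by~\eqref{eq:quadratic}. The pieces make independent contributions to $D^*$, each with second moment $O(\log^2n)$. So $D^*$ has variance $O(n\log^2n)$. By Chebyshev's inequality, a.a.s.\ $D^*\le0.99n$ for all of the intervals, and we never abort.

By~\eqref{eq:alive}, the number of vertices in pieces alive at time $1-\eps$ has mean at most $e^{-1/3}\eps^2n$. Its variance is again $O(n\log^2n)$, so a.a.s.\ it is at most $\eps^2n$.
\end{proof}

\subsection{A Clean-up Algorithm}

\begin{lemma}\label{lem:cleanup}
Fix $0<\eps\le1/25$, and suppose that at most $\eps^2n$ vertices lie outside the main path. Then there is a strategy which completes a Hamiltonian cycle in an expected number of rounds at most $9\eps n+O(\sqrt n)$.
\end{lemma}

\begin{proof}
Unmark all stubs. While $k$ pieces remain, allow each of them a quota of $w_k=\lceil\sqrt{n/k}\,\rceil\le2\sqrt{n/k}$ stubs. The quota never decreases as pieces are absorbed. Absorb a piece whenever possible. If the square lands on a free vertex and some piece is below the quota, give that piece a stub. Otherwise pass.

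Since $k\le\eps^2n$, there are never more than $kw_k\le2\eps n$ stubs. By~\eqref{eq:free}, at least $n/2$ vertices are always free when $n$ is large. We count two kinds of rounds separately, using $\sum_{k\le\eps^2n}\sqrt{n/k}\le2\eps n$.

A round that begins with some piece below the quota creates a stub with probability at least $1/2$. The piece that is absorbed when $k$ pieces remain has received at most $w_k$ stubs, so at most $\sum_kw_k\le4\eps n$ stubs are ever created. The expected number of such rounds is therefore at most $8\eps n$.

A round that begins with all $k$ pieces at the quota absorbs one of them with probability at least $2kw_k/n\ge2\sqrt{k/n}$. The expected number of such rounds is at most $\sum_k\frac12\sqrt{n/k}\le\eps n$.

We now have a Hamiltonian path $x_1\cdots x_n$. Join squares to $x_n$ until it has $\lceil\sqrt n\,\rceil$ neighbours $x_i$ with $2\le i\le n-2$. Then wait for a square on $x_{i+1}$ for one of these $i$, and join it to $x_1$. Each of the two steps takes $O(\sqrt n)$ rounds in expectation, and $x_1\cdots x_i\,x_n\,x_{n-1}\cdots x_{i+1}\,x_1$ is a Hamiltonian cycle.
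\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $q<1$ and any $0<\eps\le1/25$ with $9\sqrt\eps<1-q$. Play the strategies of Lemmas~\ref{lem:greedy}, \ref{lem:scheduled} and~\ref{lem:cleanup} in turn. By Markov's inequality, the last of them takes more than $\sqrt\eps\,n$ rounds with probability at most $9\sqrt\eps+o(1)$. Hence $\tau_{\HAM}(q,n)\le(\pi/4+7/6+\sqrt\eps+o(1))n$. Let $\eps\to0$, and then $q\to1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Set $a=0.4$, $b=0.87$, $s=a+b=1.27$ and $t=\lfloor sn\rfloor$, and consider the first $t$ rounds under any strategy. All error terms below are uniform over strategies. Call round $i$ and its square \textbf{early} if $i\le an$, and \textbf{late} otherwise. A vertex is \textbf{heavy} if it receives at least three squares in total, or at least two late squares. Otherwise it is \textbf{light}.

Let $X$ be the number of heavy vertices, and let $Y$ be the number of rounds $i\le t$ in which $u_i$ and $v_i$ are distinct light vertices. At most $2X$ edges of a Hamiltonian cycle meet a heavy vertex, and at most $Y$ do not. Thus
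\begin{equation}\label{eq:cover}
G_t\text{ is Hamiltonian}\quad\Longrightarrow\quad 2X+Y\ge n .
\end{equation}
We show that $\E(2X+Y)$ is smaller than $n$ by a constant factor.

The squares of the last $rn$ rounds, taken alone, fail to make a given vertex heavy if it receives at most one of them, or exactly two which are not both late. By the Poisson approximation, this has probability $p(r)+o(1)$, where
\[
p(r)=e^{-r}\Bigl(1+r+\tfrac12\max\{r^2-b^2,0\}\Bigr),\qquad 0\le r\le s.
\]
In particular, $\E X=(1-p(s)+o(1))n$, and $p(s)=2.698e^{-s}$.

If round $i$ is early, then $u_i$ is light precisely when it receives at most one other square. This has probability $(1+s)e^{-s}+o(1)$. If round $i$ is late, then $u_i$ is light precisely when it receives no other late square and at most one early square. This has probability $(1+a)e^{-s}+o(1)$.

Now condition on the first $i$ rounds, and suppose that $v_i\ne u_i$. If $v_i$ is light, then the squares after round $i$ alone fail to make it heavy. The numbers of future early and late squares on $u_i$ and on $v_i$ are, up to $o(1)$ in total variation, four independent Poisson variables. Removing the conditioning, we obtain
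\[
\Prob(u_i\text{ and }v_i\text{ are distinct and light})\le\Prob(u_i\text{ is light})\;p\Bigl(\frac{t-i}{n}\Bigr)+o(1).
\]
Summing over $i$ gives $\E Y/n\le e^{-s}\bigl((1+a)I_1+(1+s)I_2\bigr)+o(1)$, where
\[
I_1=\int_0^bp(r)\,dr=2-(2+b)e^{-b},\qquad
I_2=\int_b^sp(r)\,dr=(3+2b)e^{-b}-\Bigl(3+2s+\frac{s^2-b^2}{2}\Bigr)e^{-s}.
\]
Since $0.41895<e^{-b}<0.41896$ and $e^{-s}>0.28083$, we have $I_1<0.798$ and $I_2<0.31$. Therefore
\[
\frac{\E(2X+Y)}{n}\le2-e^{-s}\bigl(5.396-1.4\cdot0.798-2.27\cdot0.31\bigr)+o(1)=2-3.5751e^{-s}+o(1)<0.997
\]
for large $n$. By~\eqref{eq:cover} and Markov's inequality, no strategy makes $G_t$ Hamiltonian with probability $0.997$ or more. So $\tau_{\HAM}(q,n)>t$ whenever $q\ge0.997$ and $n$ is large, and $\tau_{\HAM}\ge1.27$. \qed

\section{Conclusion and Open Problems}

Together with~\cite{FGMPS}, Theorem~\ref{thm:lower} gives $1.27\le\tau_{\HAM}\le1.81696$. Hamiltonicity is known to have a sharp threshold in this process~\cite{MS}, and locating it is the main open problem.

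Our schedule was chosen to make~\eqref{eq:quadratic} a quadratic, and it leaves many free vertices unused. Any other rate $\rho$ can be tested in the same way, through an inequality in one variable. It would be interesting to know whether a scheduled strategy can beat $1.81696$ with a proof that can still be checked by hand.

For the lower bound, \eqref{eq:cover} holds for any choice of the heavy vertices, so a finer use of the arrival times may give more. The argument also applies unchanged to every $2$-factor, as was observed in~\cite{PS} for the bound of~\cite{GMP}.

\end{document}
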